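\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Stable coexistence in periodic media]{Stable segregated coexistence
states in periodic media: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girardin and Zilio showed that two strongly competing species can coexist
stably in certain periodic media of large period, and that the associated
scalar equation has stable sign-changing periodic solutions. We derive both
theorems from one elementary estimate. Each species is given a source term
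that acts only where its density in its own patch is low. A solution then
exists by Schauder's theorem, and the estimate shows that the sources vanish
on it. The proof gives explicit conditions on the period and on the
coefficients.
\end{abstract}

\keywords{Competition--diffusion system, periodic media, segregation,
stability, penalization.}
\subjclass[2020]{35B10, 35B35, 35K57, 92D25.}
\maketitle

\section{Introduction}

This paper gives a short proof of the results of Girardin and Zilio \cite{GZ}
on stable periodic steady states of the scalar equations
\begin{align}
\partial_t z-\partial_{xx}z&=f(z,x),\label{eq:semi}\\
\partial_t(\sigma(z)z)-\partial_{xx}z&=f(z,x),\label{eq:quasi}
\end{align}
and of the Lotka--Volterra system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t u_1-\partial_{xx}u_1=\mu_1(x)(1-u_1)u_1-k\omega(x)u_1u_2,\\
\partial_t u_2-d\,\partial_{xx}u_2=\mu_2(x)(1-u_2)u_2-\alpha k\omega(x)u_1u_2.
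\end{cases}
\end{equation}
The constants $\alpha,d,k$ are positive, the functions
$\mu_1,\mu_2,\omega\in L^\infty(\R)$ are $L$-periodic, and $\omega>0$ almost
everywhere. With $z^\pm=\max(\pm z,0)$, we have set
\[
f(z,x)=\mu_1(x)\Big(1-\frac z\alpha\Big)z^+
-\frac{\mu_2(x)}d\Big(1+\frac zd\Big)z^-,
\qquad \sigma(z)=\one_{z>0}+\frac1d\one_{z<0}.
\]

The problems are linked by the combination $z=\alpha u_1-du_2$, which cancels
the competition terms and leads to \eqref{eq:quasi} as $k\to+\infty$. See
\cite{DD,DHMP} for homogeneous media and \cite{G,GN} for periodic ones. The
stationary form of both scalar equations is
\begin{equation}\label{eq:elliptic}
-z''=f(z,x).
\end{equation}

We work on the circle $\T=\R/L\mathbb Z$, and integrals are over $\T$ unless
stated otherwise. Stationary solutions belong to
$W^{2,\infty}(\T)\subset\mathscr C^1(\T)$ and satisfy their equations almost
everywhere.

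\subsection{Notions of stability}

We use the definitions of \cite{GZ}. If a solution $z$ of \eqref{eq:elliptic}
is nonzero almost everywhere, its linearization has the potential
\begin{equation}\label{eq:f1}
f_1[z]=\mu_1\Big(1-\frac{2z}\alpha\Big)\one_{z>0}
+\frac{\mu_2}d\Big(1+\frac{2z}d\Big)\one_{z<0}.
\end{equation}
Consider the periodic eigenproblem
\begin{equation}\label{eq:eigen}
-\varphi''-f_1[z]\varphi=\lambda\rho\varphi,
\end{equation}
with $\rho=1$ for \eqref{eq:semi} and $\rho=\sigma(z)$ for \eqref{eq:quasi}.
We call $z$ \emph{linearly stable in both senses} if, for both weights, the
principal eigenvalue (the one having a positive eigenfunction) is positive.

At a positive steady state $(u_1,u_2)$ of \eqref{eq:system}, perturbations
$e^{-\lambda t}(\varphi,-\psi)$ lead to the cooperative periodic eigenproblem
\begin{equation}\label{eq:eigen_system}
\begin{cases}
-\varphi''=\big(\mu_1(1-2u_1)+\lambda\big)\varphi
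-k\omega(u_2\varphi-u_1\psi),\\
-d\psi''=\big(\mu_2(1-2u_2)+\lambda\big)\psi
+\alpha k\omega(u_2\varphi-u_1\psi).
\end{cases}
\end{equation}
Its principal eigenvalue, given by the Krein--Rutman theorem, is the unique
$\lambda$ for which there is a solution with $\varphi,\psi>0$. The steady
state is \emph{linearly stable} if this $\lambda$ is positive.

\subsection{Main results}

Fix positive numbers $M_1,M_2,r_0,r_1,r_2$ with $2r_0+2r_1+2r_2=1$. The
\emph{patches} are the arcs
\[
A_1=[-r_1L,r_1L],\qquad A_2=[(r_1+r_0)L,(r_1+r_0+2r_2)L].
\]
Their complement $A_0$ in $\T$ consists of two \emph{gaps} of length $r_0L$.
The model coefficients of \cite{GZ} are $\mu_i^L=M_i\one_{A_i}$. Put
\[
p=\frac12\sqrt{\min\Big(M_1,\frac{M_2}d\Big)},\qquad
\underline L=\frac1p\max\Big(\frac1{r_1},\frac1{r_2},
\frac{16(\alpha+d)}{r_0\min(\alpha,d)}\Big).
\]
Writing $m=|\mu_1|+|\mu_2|/d$, our only assumption on the growth rates is
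\begin{equation}\label{eq:H}\tag{H}
\mu_1\geq2p^2\ \text{ in }A_1,\qquad
\frac{\mu_2}d\geq2p^2\ \text{ in }A_2,\qquad
\int_{A_0}m\leq\frac1{2L}.
\end{equation}

\begin{thm}\label{thm:scalar}
If $L>\underline L$ and \eqref{eq:H} holds, then \eqref{eq:elliptic} has a
sign-changing $L$-periodic solution which is linearly stable in both senses.
\end{thm}

The following consequence is \cite[Theorem 1.1 and Corollary 1.2]{GZ}, with
explicit neighborhoods.

\begin{cor}\label{cor:examples}
Let $L>\underline L$ and $\delta=\frac{d}{2(1+d)L^2}$. Then \eqref{eq:H}, and
hence the conclusion of Theorem~\ref{thm:scalar}, holds for:
\begin{enumerate}
\item every $(\mu_1,\mu_2)$ with $\|\mu_i-\mu_i^L\|_\infty<\delta$ for
$i=1,2$;
\item every $(\mu,\mu)$ with $\|\mu-\mu_1^L-\mu_2^L\|_\infty<\delta$;
\item some pair of positive functions in $\mathscr C^\infty(\T)$.
\end{enumerate}
\end{cor}

\begin{proof}
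Since $pL>1$, we have $\delta+\delta/d=1/(2L^2)<2p^2$. Together with
$M_1,M_2/d\geq4p^2$, this gives the first two cases. For the third, let
$\chi:\T\to[0,1]$ be smooth, equal to $1$ on the patches and to $0$ outside
their $\varepsilon$-neighborhood. Take
$\mu_1=\mu_2=\varepsilon+\max(M_1,M_2)\chi$ with $\varepsilon>0$ small.
\end{proof}

\begin{thm}\label{thm:system}
If $L>\underline L$ and \eqref{eq:H} holds, then there is $k^\star>0$ such
that \eqref{eq:system} has a linearly stable $L$-periodic steady state with
$u_1,u_2>0$ for every $k>k^\star$.
\end{thm}

Applied to the third case of the corollary, this is \cite[Theorem 1.3]{GZ}.

\subsection{Discussion and comparison with earlier work}

The only earlier proof that we know of is that of \cite{GZ}. There, the scalar
solution is assembled from logistic Dirichlet profiles, whose boundary slopes
are studied and matched. It is then perturbed with the implicit function
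theorem, which requires a differentiability lemma because $f$ has a corner at
$z=0$. Existence for the system rests on estimates uniform in $k$, an
auxiliary decoupled problem, an index computation and a Leray--Schauder
homotopy in the manner of Dancer and Du \cite{DD}. Stability for the system
uses decay estimates for the solutions and for the eigenfunctions.

None of these steps is needed here. We add to species $i$ a source that acts
in $A_i$ wherever its density is below $2/3$. This removes the unwanted
solutions, such as the constant ones, so that any fixed point will do. The
reason is that the solution is bounded and almost affine across a long gap.
The flux leaving a patch is therefore $O(1/L)$, which is too little to bring
the density in the patch below $3/4$ (Proposition~\ref{prop:key}). The same
estimate serves for the system, and all coefficients satisfying \eqref{eq:H}
are treated at once. The integral form of \eqref{eq:H} matters for the smooth
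examples: they are obtained by density in \cite{GZ}, but a small $L^\infty$
ball around $\mu_i^L$ contains no continuous function.

Several ideas are borrowed. From \cite{GZ} we take the geometry, the
observation that densities above $1/2$ on the patches make the scalar solution
stable, and the plan of passing to the limit in $\alpha\varphi+d\psi$. The
transfer of stability from the limit equation to the system goes back to
Dancer and Guo \cite{DG}. Lemma~\ref{lem:box} is the classical method of
constant sub- and supersolutions, and Lemma~\ref{lem:limit} is the usual
segregation argument \cite{DD,DHMP}. Dividing by $k$ to identify a weak limit,
which replaces the decay estimates, is customary in fast reaction limits.
Finally, altering a nonlinearity locally and showing afterwards that the
alteration is inactive is the principle of the penalization method of del Pino
and Felmer \cite{dPF}.

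The gaps play the role of the thin corridors in the dumbbell domains of Matano
and Mimura \cite{MM} and of Conti and Felli \cite{CF}. The latter also use an
auxiliary system with terms localized in the patches, although theirs are
barriers against invaders and are combined with a degree argument. Some lower
bound on $L$ is necessary, since coexistence states are unstable for small $L$
and large $k$ \cite{G}. We have not optimized $\underline L$.

\subsection{What about other bistable nonlinearities?}

As noted in \cite{GZ}, the scalar result does not depend on the exact form of
$f$. Section~\ref{sec:scalar} applies with the same constants to the
Allen--Cahn term $f=\mu(x)(1-z^2)z$, with $\alpha=d=1$, $\mu_1=\mu_2=\mu$ and
$f_1[z]=\mu(1-3z^2)$. Indeed, $|1-3z^2|\leq2$ on $[-1,1]$,
$1-3z^2\leq-\frac12$ on $[\frac34,1]$, and $(1-z^2)z\geq\frac12(1-z)$ on
$[\frac12,1]$.

\subsection{Structure of the paper}

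Theorem~\ref{thm:scalar} is proved in Section~\ref{sec:scalar} and
Theorem~\ref{thm:system} in Section~\ref{sec:system}. From now on,
$L>\underline L$ and coefficients satisfying \eqref{eq:H} are fixed.

\section{The segregated equation}\label{sec:scalar}

We look for a solution of \eqref{eq:elliptic} such that
\begin{equation}\label{eq:bounds}
-d\leq z\leq\alpha\ \text{ in }\T,\qquad
z\geq\tfrac34\alpha\ \text{ in }A_1,\qquad
z\leq-\tfrac34d\ \text{ in }A_2.
\end{equation}
Note that $f(\cdot,x)$ vanishes at $-d$, $0$ and $\alpha$, and is
$m(x)$-Lipschitz on $[-d,\alpha]$.

\subsection{Linearization}

\begin{lem}\label{lem:stable}
A solution $z$ of \eqref{eq:elliptic} satisfying \eqref{eq:bounds} has
finitely many zeros, and
\begin{equation}\label{eq:coercive}
\int\big((\varphi')^2-f_1[z]\varphi^2\big)\geq\frac1{2L}\|\varphi\|_\infty^2
\qquad\text{for all }\varphi\in H^1(\T).
\end{equation}
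In particular, $z$ is linearly stable in both senses.
\end{lem}

\begin{proof}
Since $|z''|\leq m|z|$ and $z\not\equiv0$, Gronwall's lemma shows that the
zeros of $z$ are simple, hence finite in number.

Let $x_0$ minimize $|\varphi|$ over $A_1$. Every point of $\T$ is within
distance $L/2$ of $x_0$, and $1/(r_1L)\leq p^2L$ because $pr_1L>1$. By the
Cauchy--Schwarz inequality,
\[
\|\varphi\|_\infty^2\leq2\varphi(x_0)^2+L\int(\varphi')^2
\leq L\Big(p^2\int_{A_1}\varphi^2+\int(\varphi')^2\Big).
\]
By \eqref{eq:f1}, \eqref{eq:H} and \eqref{eq:bounds}, we have
$f_1[z]\leq-p^2$ in $A_1\cup A_2$ and $|f_1[z]|\leq m$ in $A_0$. The left side
of \eqref{eq:coercive} is thus at least
$\big(\frac1L-\int_{A_0}m\big)\|\varphi\|_\infty^2$, and \eqref{eq:coercive}
follows from \eqref{eq:H}. Testing \eqref{eq:eigen} with $\varphi$ now gives
$\lambda>0$ for either weight.
\end{proof}

\subsection{Construction of the solution}

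For $K>0$, define the sources and the modified nonlinearity by
\begin{gather*}
s_i(u,x)=K\one_{A_i}(x)(2-3u)^+,\\
\tilde f(z,x)=f(z,x)+\alpha s_1(z^+/\alpha,x)-s_2(z^-/d,x).
\end{gather*}
We fix $K$ so large that, for all $z\in[-d,\alpha]$,
\begin{equation}\label{eq:push}
\tilde f(z,\cdot)\geq p^2(\alpha-z)\ \text{ in }A_1,\qquad
-\tilde f(z,\cdot)\geq p^2(d+z)\ \text{ in }A_2.
\end{equation}
To see that this is possible, consider $A_1$. If $z\geq\alpha/2$, then
$\tilde f\geq f\geq p^2(\alpha-z)$ by \eqref{eq:H}. If $z\leq\alpha/2$, then
$\tilde f\geq f+\alpha K/2$, and $f$ is bounded. In $A_2$, distinguish in the
same way $z\leq-d/2$ and $z\geq-d/2$.

Both theorems rest on the following estimate.

\begin{prop}\label{prop:key}
Every solution $z:\T\to[-d,\alpha]$ of $-z''=\tilde f(z,x)$ satisfies
\eqref{eq:bounds}, and therefore solves \eqref{eq:elliptic}.
\end{prop}

\begin{proof}
By the mean value theorem, each gap contains a point at which
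$|z'|\leq(\alpha+d)/(r_0L)$. In the gaps, $|z''|=|f(z,\cdot)|\leq(\alpha+d)m$.
Hence, by \eqref{eq:H},
\[
|z'|\leq\eta:=\frac{2(\alpha+d)}{r_0L}\qquad\text{in }\overline{A_0}.
\]
Translate $A_i$ to $[-R,R]$, where $R=r_iL$. Let $w=\alpha-z$ if $i=1$ and
$w=d+z$ if $i=2$. Then $|w'(\pm R)|\leq\eta$, and $w''\geq p^2w$ in $[-R,R]$
by \eqref{eq:push}. The function
\[
W(x)=\frac{\eta\cosh(px)}{p\sinh(pR)}
\]
satisfies $W''=p^2W$ and $W'(\pm R)=\pm\eta$. Testing
$(w-W)''\geq p^2(w-W)$ with $(w-W)^+$ gives $w\leq W$. Since
$L>\underline L$, we have $\coth(pR)<\coth1<2$ and
\[
w\leq\frac{2\eta}p=\frac{4(\alpha+d)}{pr_0L}\leq\frac14\min(\alpha,d).
\]
This is \eqref{eq:bounds}. Both sources then vanish, because
$\frac34>\frac23$.
\end{proof}

For existence, both here and in the next section, we use a standard lemma.

\begin{lem}\label{lem:box}
Let $B=\prod_{i=1}^n[a_i,b_i]$. Let $F:B\times\T\to\R^n$ be bounded,
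measurable in $x$, and Lipschitz in $u$ uniformly in $x$. If $F_i\geq0$ when
$u_i=a_i$ and $F_i\leq0$ when $u_i=b_i$, then $-u''=F(u,x)$ has a solution
$u:\T\to B$.
\end{lem}

\begin{proof}
For $N$ large, $F_i+Nu_i$ is nondecreasing in $u_i$, so it takes its values in
$[Na_i,Nb_i]$. By the maximum principle, the continuous map
\[
u\mapsto\Big(N-\frac{\mathrm d^2}{\mathrm dx^2}\Big)^{-1}
\big(F(u,\cdot)+Nu\big)
\]
sends the closed convex set $\mathscr C(\T,B)$ into itself. Its image is
bounded in $W^{2,\infty}$, hence relatively compact. Schauder's theorem gives
a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Since $\tilde f(-d,\cdot)\geq0\geq\tilde f(\alpha,\cdot)$,
Lemma~\ref{lem:box} gives a solution $z:\T\to[-d,\alpha]$ of
$-z''=\tilde f(z,x)$. By Proposition~\ref{prop:key}, it solves
\eqref{eq:elliptic} and changes sign. By Lemma~\ref{lem:stable}, it is
linearly stable in both senses.
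\end{proof}

\section{The strongly competitive system}\label{sec:system}

We add the same sources to the system. Set
$g_i(u,x)=\mu_i(x)(1-u)u+s_i(u,x)$, so that
\begin{equation}\label{eq:link}
\tilde f(z,x)=\alpha g_1(z^+/\alpha,x)-g_2(z^-/d,x).
\end{equation}
Since $g_i(0,\cdot)\geq0=g_i(1,\cdot)$, Lemma~\ref{lem:box} allows us to
choose, for each $k>0$, a solution $(u_{1,k},u_{2,k}):\T\to[0,1]^2$ of
\begin{equation}\label{eq:modified}
\begin{cases}
-u_1''=g_1(u_1,x)-k\omega u_1u_2,\\
-du_2''=g_2(u_2,x)-\alpha k\omega u_1u_2.
\end{cases}
\end{equation}
We claim that for all large $k$ this is a positive, linearly stable steady
state of \eqref{eq:system}. It suffices to show that every sequence
$k\to+\infty$ has a subsequence along which this is eventually true. We fix
such a sequence and extract subsequences without relabeling.

\subsection{The limit $k\to+\infty$}

\begin{lem}\label{lem:limit}
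Along a subsequence, $z_k=\alpha u_{1,k}-du_{2,k}$ converges in
$\mathscr C^1(\T)$ to a solution $z$ of \eqref{eq:elliptic} satisfying
\eqref{eq:bounds}, and $(u_{1,k},u_{2,k})\to(z^+/\alpha,z^-/d)$ almost
everywhere.
\end{lem}

\begin{proof}
We have $-d\leq z_k\leq\alpha$, and
\begin{equation}\label{eq:zk}
-z_k''=\alpha g_1(u_{1,k},x)-g_2(u_{2,k},x)
\end{equation}
is bounded uniformly in $k$. So we may assume that $z_k\to z$ in
$\mathscr C^1(\T)$. Let $y_k=\min(\alpha u_{1,k},du_{2,k})$. Integrating the
first equation of \eqref{eq:modified} gives
\[
\int\omega y_k^2\leq\alpha d\int\omega u_{1,k}u_{2,k}
=\frac{\alpha d}k\int g_1(u_{1,k},x)\to0.
\]
As $\omega>0$, we may assume that $y_k\to0$ almost everywhere. Then
$\alpha u_{1,k}=z_k^++y_k\to z^+$ and $du_{2,k}=z_k^-+y_k\to z^-$ almost
everywhere. By dominated convergence and \eqref{eq:link}, the limit of
\eqref{eq:zk} is $-z''=\tilde f(z,x)$, and Proposition~\ref{prop:key} applies.
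\end{proof}

\subsection{Existence of positive solutions}

By \eqref{eq:bounds} and the uniform convergence of $z_k$, for large $k$ we
have
\[
u_{1,k}\geq\frac{z_k}\alpha>\frac23\ \text{ in }A_1,\qquad
u_{2,k}\geq-\frac{z_k}d>\frac23\ \text{ in }A_2.
\]
The sources vanish, so $(u_{1,k},u_{2,k})$ is a steady state of
\eqref{eq:system}. In particular $|u_{i,k}''|\leq C_ku_{i,k}$ for some
constant $C_k$. A zero of the nonnegative function $u_{i,k}$ would be a double
zero, and would force $u_{i,k}\equiv0$. Hence both components are positive.

\subsection{Linear stability for large $k$}

Let $\lambda_k$ be the principal eigenvalue of \eqref{eq:eigen_system} at this
steady state. Normalize the positive eigenfunction $(\varphi_k,\psi_k)$ so
that $Z_k=\alpha\varphi_k+d\psi_k$ has maximum $1$. The coupling terms cancel
in
\begin{equation}\label{eq:Zk}
-Z_k''=\big(\mu_1(1-2u_{1,k})+\lambda_k\big)\alpha\varphi_k
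+\big(\mu_2(1-2u_{2,k})+\lambda_k\big)\psi_k.
\end{equation}
Integration over $\T$ gives $|\lambda_k|\leq\max_i\|\mu_i\|_\infty$, so that
$Z_k''$ is uniformly bounded. Along a subsequence,
\[
\lambda_k\to\lambda,\qquad Z_k\to Z\ \text{ in }\mathscr C^1(\T),\qquad
(\varphi_k,\psi_k)\rightharpoonup(\varphi,\psi)\ \text{ weakly in }L^2(\T)^2,
\]
where $Z=\alpha\varphi+d\psi$ and $\max Z=1$. By Lemma~\ref{lem:limit} and
dominated convergence, $u_{1,k}$ and $u_{2,k}$ converge strongly in $L^2$. We
can therefore pass to the limit, weakly in $L^1$, in their products with
$\varphi_k$ and $\psi_k$.

Divide the first equation of \eqref{eq:eigen_system} by $k$:
\[
\omega(u_{2,k}\varphi_k-u_{1,k}\psi_k)
=\frac1k\Big(\varphi_k''+\big(\mu_1(1-2u_{1,k})+\lambda_k\big)\varphi_k\Big).
\]
Since $\varphi_k$ is uniformly bounded, the right side tends to $0$ in the
sense of distributions. As $\omega>0$, we obtain
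$z^-\varphi/d=z^+\psi/\alpha$ almost everywhere. Thus $\psi=0$ where $z>0$,
and $\varphi=0$ where $z<0$. Since $z$ has finitely many zeros,
\[
\alpha\varphi=Z\one_{z>0},\qquad d\psi=Z\one_{z<0}
\qquad\text{almost everywhere.}
\]
The limit of \eqref{eq:Zk} is therefore
\[
-Z''-f_1[z]Z=\lambda\sigma(z)Z.
\]
Testing with $Z$ and using \eqref{eq:coercive}, we get
$\lambda\int\sigma(z)Z^2\geq1/(2L)$. Hence $\lambda>0$, and $\lambda_k>0$ for
all large $k$ in the subsequence. This proves Theorem~\ref{thm:system}.\qed

\end{document}
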